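\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\def\co{\colon\thinspace}
\def\G{\Gamma}
\def\g{\gamma}
\def\L{\Lambda}
\def\a{\alpha}
\def\e{\epsilon}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\n{\mathfrak n}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Amenable groups and curvature growth]{\bf Classification of negatively curved orbifolds with amenable fundamental groups under optimal curvature growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify up to smooth conjugacy the discrete amenable isometry groups of Hadamard manifolds with $\sec\le -1$ and $\int_0^\infty\kappa(r)e^{-r}dr<\infty$, where $\kappa(r)$ is the maximum of $|\sec|$ on the $r$-ball about a base point. This extends the theorem of Belegradek and Kapovitch from pinched to unbounded curvature, and from manifolds to orbifolds. The integral condition is optimal in every dimension $\ge 4$.
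\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a Hadamard manifold with $\sec\le -1$, and let $\G$ be a discrete amenable group of isometries of $X$. If $\G$ is infinite and has no invariant geodesic, then it preserves a Busemann function, and the topology of $X/\G$ is determined by the action of $\G$ on a horosphere $H$.

When the curvature is pinched, B.~Bowditch~\cite{Bow} proved that $\G$ is finitely generated and virtually nilpotent. If moreover $\G$ is torsion free, I.~Belegradek and V.~Kapovitch~\cite{BK} showed that $H/\G$ is diffeomorphic to a flat Euclidean vector bundle over a compact infranilmanifold. They observed that the lower curvature bound cannot simply be dropped, and they left open the case of groups with torsion. In this paper we allow torsion, and we determine exactly how fast the curvature may grow.

Given a complete Riemannian manifold with a base point, let $\kappa(r)$ be the maximum of $|\sec|$ on the closed $r$-ball about that point. We say that the manifold has {\it tempered negative curvature} if
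\[
\sec\le -1\qquad\text{and}\qquad\int_0^\infty\kappa(r)e^{-r}\,dr<\infty .
\]
The condition does not depend on the base point, and it passes to and from the universal cover. It holds, after scaling, for pinched negative curvature, and it allows $\kappa(r)$ to grow like $e^r/r^2$.

A smooth action of a discrete group $\G$ is called {\it standard} if it is smoothly conjugate to a diagonal action on $N\times V$ of the following kind: $N$ is a simply-connected nilpotent Lie group on which $\G$ acts properly and cocompactly by affine maps whose linear parts form a finite group, and $V$ is a Euclidean space on which $\G$ acts orthogonally.

\begin{thm}\label{main}
For a smooth effective action of a discrete group $\G$ on a manifold $H$ the following are equivalent:
\begin{enumerate}
\item the action is $C^1$-conjugate to the action on a horosphere of a discrete isometry group that preserves a Busemann function on a Hadamard manifold of tempered negative curvature;
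\item the same holds with a Hadamard manifold of pinched negative curvature;
\item the action is smoothly conjugate to the action on $G$ of a discrete subgroup of $G\rtimes K$, where $G$ is a simply-connected nilpotent Lie group and $K\le\mathrm{Aut}(G)$ is compact;
\item the action is standard.
\end{enumerate}
In particular, such a group $\G$ is finitely generated and virtually nilpotent.
\end{thm}

The new implication is $(1)\Rightarrow(4)$. Of the others, $(2)\Rightarrow(1)$ and $(4)\Rightarrow(3)$ are immediate, and $(3)\Rightarrow(2)$ is proved in~\cite{BK}. For torsion free groups and pinched curvature we recover the main theorem of~\cite{BK}. Our proof uses neither the collapsing theory of~\cite{CFG}, on which~\cite{BK} relies, nor Bowditch's finite generation theorem.

\begin{cor}\label{amenable}
Let $\G$ be a discrete amenable group of isometries of an $n$-dimensional Hadamard manifold of tempered negative curvature. Then its action is smoothly conjugate to one of the following:
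\begin{enumerate}
\item[(a)] an orthogonal action of a finite group on $\R^n$;
\item[(b)] a diagonal action on $\R\times\R^{n-1}$ that is proper, cocompact and isometric on $\R$, and orthogonal on $\R^{n-1}$;
\item[(c)] the product of a standard action and the trivial action on $\R$.
\end{enumerate}
Conversely, each of these actions preserves a complete metric of pinched negative curvature.
\end{cor}

The growth condition cannot be weakened at all, even for manifolds with abelian fundamental group.

\begin{thm}\label{sharp}
Let $k\co[0,\infty)\to(0,\infty)$ be a nondecreasing function with $\int_0^\infty k(r)e^{-r}dr=\infty$. Then for each $n\ge4$ there is a complete $n$-manifold $M$ such that $\sec\le-1$, $\kappa(r)\le k(r)$ for all large $r$, and $\pi_1(M)\cong\Z[\frac12]$.
\end{thm}

Together these results give the following criterion.

\begin{cor}\label{iff}
Let $n\ge4$, and let $k$ be a positive nondecreasing function. The following are equivalent:
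\begin{enumerate}
\item[(i)] every complete $n$-manifold with amenable fundamental group, $\sec\le-1$ and $\kappa=O(k)$ is diffeomorphic to the product of $\R$ and a flat Euclidean vector bundle over a compact infranilmanifold;
\item[(ii)] $\int_0^\infty k(r)e^{-r}dr<\infty$.
\end{enumerate}
\end{cor}

Infinitely generated parabolic groups in unbounded curvature go back to~\cite[Section 6]{Bow}; what is new in Theorem~\ref{sharp} is the control of the curvature. There are no such examples in dimension $3$, because an aspherical surface with amenable fundamental group is flat. For manifolds of finite volume, T.~T.~Nguyen Phan~\cite{Ngu} found a criterion for tameness that compares curvature growth with volume decay, and X.~Qian~\cite{Qian} recently showed that the compact cusp cross-sections of visibility manifolds of bounded nonpositive curvature are diffeomorphic to infranilmanifolds. Our horosphere quotients need not be compact.

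We do not determine the optimal growth if $\G$ is {\it assumed} to be finitely generated. It is at most $e^{2r}$. Indeed, M.~Anderson's metrics~\cite{And} on a vector bundle $E$ over a torus give warped products $E\times\R$ with $\sec\le-1$ and $\kappa(r)\le1+e^{2r}$, and as noted in~\cite{BK}, these carry no pinched metric when $E$ has a nonzero rational Pontrjagin class.

Finally, we extend to orbifolds the topological finiteness of geometrically finite manifolds. This was conjectured by Bowditch~\cite{Bow2} and proved for torsion free groups in~\cite{BK}, where the orbifold version is anticipated.

\begin{cor}\label{gf}
If $X$ has pinched negative curvature and $\G$ is a geometrically finite group of isometries of $X$, possibly with torsion, then the orbifold $X/\G$ is diffeomorphic to the interior of a compact orbifold with boundary.
\end{cor}

\section{Outline of the proof of $(1)\Rightarrow(4)$}

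The Busemann flow gives $H$ a shrinking family of $\G$-invariant metrics. The integral condition is what makes Bowditch's parallel transport through infinity converge, so there is a rotation homomorphism $\phi\co\G\to O(m)$, where $m=\dim H$. We rescale the metrics so that they still shrink to zero, but very slowly. Then large balls have almost Euclidean charts, in which an element $\g$ of bounded displacement is $C^1$-close to a Euclidean isometry with linear part $\phi(\g)$.

The main step is to show, for finitely generated $\G$, that in these charts the orbit of the base point is close to the image of a {\it linear} map defined on the Lie algebra of the Malcev completion $N$. The difficulty is that an orbit might leave the chart and return. We exclude this by running the flow until the excursion fits in a chart. The same device shows that $\G$ is always finitely generated.

Averaging the translates of one chart gives an equivariant diffeomorphism from a neighborhood of the orbit onto a neighborhood of $N$ in $N\times V$. As the time tends to infinity these neighborhoods exhaust $H$, and the diffeomorphisms can be assembled into a global one.

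Several ideas are borrowed. The parallel transport is due to Bowditch~\cite{Bow}; see also~\cite{BB}. The use of approximate roots comes from~\cite{BK}. Comparing short elements with a lattice in a nilpotent group and then averaging is the pattern of Gromov's theorem on almost flat manifolds~\cite{BuKa}, and the last step is a version of Brown's monotone union argument~\cite{Bro}.

\section{Rotation homomorphism and almost Euclidean charts}\label{sec: charts}

In Sections~\ref{sec: charts}--\ref{sec: exhaust}, $X$ is a Hadamard manifold of tempered negative curvature and dimension $m+1$, and $\G$ is a discrete isometry group preserving a Busemann function $b$. We choose the sign so that $b$ increases towards its center. The horosphere $H=b^{-1}(0)$ is given a $\G$-invariant smooth structure compatible with its $C^1$ structure. We compute $\kappa$ at a base point $x\in H$, and identify $T_xH$ with $\R^m$. The letter $C$ denotes constants depending only on $m$.

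The function $b$ is $C^2$ by~\cite{HIH}. Let $b_t$ be the flow of $T=\nabla b$, and write $y_t=b_t(y)$. If $v$ is tangent to a horosphere, then $J(t)=db_t(v)$ is a stable Jacobi field, and $\sec\le-1$ implies that $e^t|J(t)|$ is nonincreasing. Set
\[
\delta(t)=\int_t^\infty\kappa(s+2)e^{-s}ds,\qquad\text{so that}\qquad e^{-t}\le\kappa(t+2)e^{-t}\le\delta(t)\to0 .
\]
For $y,y'\in H$ let $P^t_{yy'}$ be the parallel transport along the broken geodesic $y,y_t,y'_t,y'$.

\begin{lem}\label{transport}
As $t\to\infty$ the maps $P^t_{yy'}$ converge locally uniformly to isometries $P_{yy'}$. These commute with $\G$, send $T_yH$ to $T_{y'}H$, and satisfy $P_{y'y''}P_{yy'}=P_{yy''}$.
\end{lem}
\begin{proof}
The variation field of the family of segments $[y_t,y'_t]$ is a Jacobi field of unit length at both ends, so its length is at most $1$. The formula for the variation of holonomy therefore gives
\begin{equation}\label{hol}
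\|\partial_tP^t_{yy'}\|\le C\kappa(t+1)\,d(y_t,y'_t)
\end{equation}
whenever $y_t,y'_t$ are within distance $1$ of $x_t$. For $y,y'$ in a compact set $d(y_t,y_t')=O(e^{-t})$, so the right hand side is integrable and the limit exists. It clearly commutes with $\G$. The holonomy around the triangle $y_ty'_ty''_t$ differs from the identity by $O(\kappa(t+1)e^{-2t})$, which proves the last identity.

Let $v\perp T$ be a unit vector at a point within distance $1$ of $x_t$. The stable Jacobi field with $J(0)=v$ has $|J|\le1$ and $|J''|\le C\kappa(t+2)$ on $[0,1]$. By Taylor's formula $|\nabla_vT|=|J'(0)|\le C\kappa(t+2)$. Hence $|P^t_{yy'}T-T|=O(\kappa(t+2)e^{-t})\to0$, so $P_{yy'}$ preserves $T$ and its orthogonal complement.
\end{proof}

It follows that $\phi(\g)=P_{\g x,x}\circ d\g_x$ defines a homomorphism $\phi\co\G\to O(m)$, and that $P_{\g y,x}\circ d\g_y=\phi(\g)P_{yx}$ for all $y\in H$.

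Choose a smooth increasing function $\mu\ge1$ with $\mu(t)\to\infty$ and $\mu(t)\delta(t)\to0$, and put $\rho(t)=\mu(t)e^{-t}$. The formula
\[
|v|_t=|db_t(v)|/\rho(t)
\]
defines a continuous family of complete, continuous, $\G$-invariant Riemannian metrics on $H$, and $\mu(t)|v|_t$ is nonincreasing in $t$. Let $d_t$ be the distance function and $B_t(r)$ the open $r$-ball about $x$. Then {\it $d_t(y,y')$ is continuous in $t$ and decreases to $0$}, so the balls $B_t(r)$ increase with $t$ and exhaust $H$. The function
\[
D_t(\g)=d_t(x,\g x)
\]
is symmetric and subadditive on $\G$, and its sublevel sets are finite.

We use the following convention. A quantity depending on $t$, and possibly on points or group elements, is {\it bounded} if it has a bound independent of all of these. The symbol $o(1)$ is an error that tends to $0$ as $t\to\infty$, uniformly once such bounds are given. All statements are for large $t$.

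\begin{lem}\label{chart}
There is a smooth family of maps $\psi_t\co H\to\R^m$ with $\psi_t(x)=0$ such that the following holds for every $r>0$.
\begin{enumerate}
\item On $B_t(r)$ the map $\psi_t$ is a $(1+o(1))$-bi-Lipschitz open embedding, whose image contains the ball of radius $r-o(1)$ about $0$.
\item Let $\psi_t^{-1}$ denote the resulting local inverse, and set $\tau_t(\g)=\psi_t(\g x)$. If $D_t(\g)\le r$, then
\[
\psi_t\g\psi_t^{-1}(p)=\tau_t(\g)+\phi(\g)p+o(1)\quad\text{in }C^1\text{ on }\{|p|\le r\}.
\]
\end{enumerate}
\end{lem}
\begin{proof}
Write $\parallel$ for the parallel transport along a flow line from time $t$ back to time $0$, and $\Pi$ for the orthogonal projection $T_xX\to T_xH$. Define
\[
\omega_t(v)=\rho(t)^{-1}P_{yx}\parallel db_t(v)\quad(v\in T_yH),\qquad
\psi_t(y)=\rho(t)^{-1}\,\Pi\parallel\exp_{x_t}^{-1}(y_t).
\]
Then $|\omega_t(v)|=|v|_t$ and $\g^*\omega_t=\phi(\g)\omega_t$. If $y\in B_t(r)$ and $s\ge t$, then $d(x_s,y_s)\le r\mu(t)e^{-s}\le1$. By~\eqref{hol},
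\[
\|P^t_{yx}-P_{yx}\|\le Cr\mu(t)\delta(t)=o(1).
\]
By the Jacobi equation, the differential of $\exp_{x_t}^{-1}$ at $y_t$ differs from the parallel transport along $[y_t,x_t]$ by at most $C\kappa(t+1)r^2\rho(t)^2\le C(r\mu(t)\delta(t))^2$. Therefore
\begin{equation}\label{dpsi}
d\psi_t=\omega_t+o(1)\quad\text{on }B_t(r),
\end{equation}
with the error measured in $|\cdot|_t$. The map $(t,y)\mapsto\psi_t(y)$ is $C^1$. Approximating it in the strong $C^1$ topology and subtracting the value at $x$, we make it smooth while keeping~\eqref{dpsi} for every $r$.

By~\eqref{dpsi} and completeness, the radial segments of the ball $\{|p|<10r\}$ lift under $\psi_t$ to paths starting at $x$. This gives a $(1+o(1))$-Lipschitz section of $\psi_t$ over that ball. By uniqueness of lifts, every path that starts at $x$ and has length $<5r$ is the image under the section of its own projection. This proves (1). Part (2) follows from~\eqref{dpsi} and $\g^*\omega_t=\phi(\g)\omega_t$.
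\end{proof}

In particular, if $D_t(\a)$ and $D_t(\g)$ are bounded, then
\begin{equation}\label{cocycle}
|\tau_t(\g)|=D_t(\g)+o(1),\qquad\tau_t(\a\g)=\tau_t(\a)+\phi(\a)\tau_t(\g)+o(1).
\end{equation}
If moreover $|\tau_t(\a)-\tau_t(\g)|\le\frac12$, then $D_t(\a^{-1}\g)\le1$. Covering a Euclidean ball by sets of diameter $\frac12$, we get
\begin{equation}\label{packing}
\#\{\g:D_t(\g)\le r\}\le c(m,r)\,\#\{\g:D_t(\g)\le1\}.
\end{equation}

\section{Linearizing an orbit}\label{sec: linear}

In this section $\G$ is assumed to be finitely generated.

\begin{lem}\label{margulis}
$\G$ is virtually nilpotent.
\end{lem}
\begin{proof}
By~\cite[Corollary 11.2]{BGT}, for each $c$ there is $j$ with the following property: a group with a finite symmetric generating set $S\ni1$ is virtually nilpotent if it has a finite subset $W\supset S^j$ with $\#(W\cdot W)\le c\,\#W$. By~\eqref{packing} this applies to $W=\{D_t\le1\}$ for large $t$.
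\end{proof}

The identity component of a compact nilpotent Lie group is a torus. Hence $\G$ has a torsion free nilpotent normal subgroup $\L$ of finite index such that $\phi(\L)$ is abelian. Let $N$ be its Malcev completion, let $\n$ be the Lie algebra of $N$, and set $h=\dim N$. Fix a compact set $Q$ with $N=\L Q$. By Lemma~\ref{hull} the group $\G$ acts properly and cocompactly on $N$ by affine maps
\[
\g(u)=u_\g A_\g(u),
\]
where $A$ factors through $\G/\L$, and $u_\g=\g$ for $\g\in\L$. We also write $A_\g$ for the induced automorphism of $\n$.

\begin{prop}\label{linear}
There are injective linear maps $L_t\co\n\to\R^m$, depending smoothly on $t$, such that
\begin{enumerate}
\item[(a)] $L_tA_\g=\phi(\g)L_t$ for all $\g\in\G$;
\item[(b)] $L_t\to0$, and $|L_t[v,w]|\le o(1)|L_tv||L_tw|$ for all $v,w\in\n$;
\item[(c)] for $\g\in\G$, a bound on either of $D_t(\g)$ and $|L_t\log u_\g|$ implies a bound on the other, and in that case $\tau_t(\g)=L_t\log u_\g+o(1)$.
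\end{enumerate}
\end{prop}
\begin{proof}
In Steps 1--4 all discrete group elements lie in $\L$.

{\bf Step 1: additivity.} Let $\beta$ be independent of $t$, so that $D_t(\beta)=o(1)$, and let $D_t(\g)$ be bounded. Since $\phi(\L)$ is abelian, \eqref{cocycle} gives
\[
\tau_t(\beta\g\beta^{-1}\g^{-1})=(\phi(\beta)-1)\tau_t(\g)+o(1).
\]
Iterating and using nilpotency, we get $(\phi(\beta)-1)^j\tau_t(\g)=o(1)$, where $j$ is the nilpotency class. As $\phi(\beta)$ is orthogonal, $(\phi(\beta)-1)\tau_t(\g)=o(1)$. Apply this to a finite generating set of $\L$. It follows that $\tau_t(\g)$ is within $o(1)$ of the subspace $\mathrm{Fix}\,\phi(\L)$. Thus for elements with bounded $D_t$,
\begin{equation}\label{add}
\tau_t(\a\g)=\tau_t(\a)+\tau_t(\g)+o(1).
\end{equation}
In particular $D_t([\a,\g])=o(1)$, and $D_t(\g^q)=qD_t(\g)+o(1)$ for each $q\in\mathbb N$.

{\bf Step 2: an adapted norm.} The logarithms of the elements with $D_t\le1$ span $\n$. Among these elements choose $\g_1,\dots,\g_h$, depending on $t$, whose logarithms span a parallelepiped of the largest volume. Let $\|\cdot\|_t$ be the maximum norm in the basis $\log\g_i$. By Cramer's rule
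\begin{equation}\label{cramer}
D_t(\g)\le1\quad\Longrightarrow\quad\|\log\g\|_t\le1 .
\end{equation}
Applying this to powers, we see that $D_t(\g)=o(1)$ implies $\|\log\g\|_t=o(1)$. Hence $\|\cdot\|_t\to0$ uniformly on compact subsets of $\n$.

We claim that for $j\ge2$ the $j$-linear map $[v_1,[v_2,\dots,[v_{j-1},v_j]\dots]]$ has norm $o(1)$ with respect to $\|\cdot\|_t$. We use descending induction, starting above the nilpotency class. It suffices to take the $v_i$ from the basis. The corresponding group commutator has $D_t=o(1)$ by Step 1, so its logarithm has norm $o(1)$. By the Campbell--Hausdorff formula this logarithm differs from the Lie bracket by a universal linear combination of longer brackets in the $v_i$, and these are $o(1)$ by induction. This proves the claim. Consequently, for $u,u'\in N$ with logarithms of bounded norm,
\begin{equation}\label{bch}
\|\log(uu')-\log u-\log u'\|_t=o(1).
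\end{equation}
Suppose that $\log\g=\sum a_i\log\g_i$ has bounded norm, and let $p_i$ be an integer nearest to $a_i$. Then \eqref{bch} gives
\begin{equation}\label{round}
\g=\beta\,\g_1^{p_1}\cdots\g_h^{p_h}\qquad\text{with}\qquad\|\log\beta\|_t\le\tfrac12+o(1)\le1 .
\end{equation}

{\bf Step 3: $D_t(\g)$ is bounded if and only if $\|\log\g\|_t$ is.} We first show that $D_t\le2h+1$ on the finite set $\Sigma=\{\g:\|\log\g\|_t\le1\}$. Otherwise there is a later time $s>t$ at which $\max_\Sigma D_s=2h+1$. Let $\g$ attain this maximum, and apply~\eqref{round} to $\g^2$. Then $\beta\in\Sigma$, $|p_i|\le2$ and $D_s(\g_i)\le1$, so $D_s(\g^2)\le4h+1$. But Step 1 at time $s$ gives $D_s(\g^2)=4h+2+o(1)$, a contradiction. Now~\eqref{round} shows that any bound on $\|\log\g\|_t$ bounds $D_t(\g)$.

Conversely, let $D_t(\g)\le r$, and fix an integer $q>r+2$. By~\cite[Lemma A.1]{BK} there is a finite set $F\subset\L$, depending only on $q$, such that every $\g$ satisfies $\g f=\beta^q$ for some $f\in F$ and $\beta\in\L$. Then $D_t(\beta^q)\le r+1$. If $D_t(\beta)>1$, choose $s>t$ with $D_s(\beta)=1$. Then $D_s(\beta^q)=q+o(1)>r+1$, contrary to monotonicity. So $D_t(\beta)\le1$, and $\|\log\g\|_t\le q+o(1)$ by~\eqref{cramer} and~\eqref{bch}.

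{\bf Step 4: the linear map.} Define $L_t$ by $L_t\log\g_i=\tau_t(\g_i)$. Let $\log\g=\sum a_i\log\g_i$ have bounded norm. Fix $q\in\mathbb N$ and apply~\eqref{round} to $\g^q$. By~\eqref{add} and Step 3,
\[
\Big|q\tau_t(\g)-\sum p_i\tau_t(\g_i)\Big|\le2h+1+o(1),\qquad|p_i-qa_i|\le\tfrac12 .
\]
Hence $|\tau_t(\g)-L_t\log\g|\le(3h+2)/q$ for large $t$. As $q$ is arbitrary,
\begin{equation}\label{approx}
\tau_t(\g)=L_t\log\g+o(1).
\end{equation}
If $\|v\|_t=2$, write $\exp v=\g u$ with $u\in Q$. Then $\|\log\g-v\|_t=o(1)$, so $D_t(\g)>1$ by~\eqref{cramer}, and $|L_tv|\ge1-o(1)$ by~\eqref{approx}. Therefore
\begin{equation}\label{equiv}
\tfrac14\|v\|_t\le|L_tv|\le(h+1)\|v\|_t\quad\text{for all }v\in\n.
\end{equation}
This proves injectivity, (b), and (c) for $\g\in\L$. A general element of $\G$ is $\lambda\a$, with $\lambda\in\L$ and $\a$ in a fixed finite transversal. Since $u_{\lambda\a}=\lambda u_\a$, part (c) follows from~\eqref{cocycle} and~\eqref{bch}.

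{\bf Step 5: equivariance and smoothness.} Injectivity, (b) and (c) persist when $L_t$ is changed by $o(1)$ in the operator norm defined by $\|\cdot\|_t$. Let $\a\in\G$ be independent of $t$. Since $A_\a(\g_i)=u_\a^{-1}(\a\g_i\a^{-1})u_\a$, Step 3 and \eqref{bch}, \eqref{approx}, \eqref{cocycle} give
\[
L_tA_\a\log\g_i=\tau_t(\a\g_i\a^{-1})+o(1)=\phi(\a)L_t\log\g_i+o(1).
\]
Compose $L_t$ with the orthogonal projection onto $\mathrm{Fix}\,\phi(\L)$, and then average $\phi(\a)^{-1}L_tA_\a$ over $\a\in\G/\L$. This changes $L_t$ by $o(1)$ and achieves (a).

By~\eqref{approx} there is a continuous function $\e(t)\to0$ such that $L=L_t$ satisfies
\[
|L\log\g-\tau_t(\g)|<\e(t)\quad\text{for all }\g\in\L\text{ with }D_t(\g)\le1 .
\]
This condition is convex in $L$. It is open in $t$, because $\{D_s\le1\}\subset\{D_t\le1\}$ for $s$ near $t$. A partition of unity in $t$ now gives a smooth family satisfying both this condition and (a). Evaluating on the $\log\g_i$ shows that it differs from $L_t$ by $o(1)$.
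\end{proof}

Put $K_t=L_t(\n)$. By (b), (c) and $N=\L Q$, every bounded point of $K_t$ is within $o(1)$ of some $\tau_t(\g)$ with bounded $D_t(\g)$, and every such $\tau_t(\g)$ is within $o(1)$ of $K_t$. Hence for $y$ at bounded $d_t$-distance from $x$,
\begin{equation}\label{distK}
d_t(y,\G x)=\dist(\psi_t(y),K_t)+o(1).
\end{equation}

\section{Finite generation}

We now drop the assumption made in Section~\ref{sec: linear}.

\begin{prop}\label{fg}
$\G$ is finitely generated.
\end{prop}
\begin{proof}
By Section~\ref{sec: linear}, each finitely generated subgroup of $\G$ is virtually nilpotent of Hirsch length at most $m$. Choose a finite set $S\subset\G$ such that $\G_0=\langle S\rangle$ has the largest possible Hirsch length, and $\phi(S)$ is $\frac14$-dense in $\phi(\G)$ in the operator norm. Then $\G_0$ has finite index in every finitely generated subgroup of $\G$ that contains it. Let $K_t$ be the subspaces associated with $\G_0$. Fix $t_0$ so large that the errors $o(1)$ below are less than $\frac1{10}$ for $t\ge t_0$. These errors come from~\eqref{cocycle}, and from~\eqref{distK} for $\G_0$, so they are uniform over $\G$.

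We claim that $d_{t_0}(\g x,\G_0x)\le1$ for every $\g\in\G$. Suppose this fails for $\g$, and let $\G_1=\langle\G_0,\g\rangle$. The number
\[
\max_{\beta\in\G_1}d_t(\beta x,\G_0x)
\]
is a maximum over finitely many cosets $\G_0\beta$. It is therefore continuous in $t$ and tends to $0$, so it equals $1$ at some $t>t_0$. Choose $\beta\in\G_1$ with $D_t(\beta)=d_t(\beta x,\G_0x)=1$. Then $p=\tau_t(\beta)$ has $|p|=1+o(1)$ and $\dist(p,K_t)=1+o(1)$. Take $\sigma\in S$ with $\|\phi(\beta\sigma)-1\|\le\frac14$. By~\eqref{cocycle},
\[
|\tau_t((\beta\sigma)^2)-2p|\le\tfrac14+o(1).
\]
Now~\eqref{distK} gives $d_t((\beta\sigma)^2x,\G_0x)\ge\frac74-o(1)>1$, which contradicts the choice of $t$.

By the claim, every coset $\G_0\g$ meets the finite set $\{D_{t_0}\le1\}$. Thus $\G_0$ has finite index in $\G$.
\end{proof}

\section{A standard tube around the orbit}

By Proposition~\ref{fg}, the results of Section~\ref{sec: linear} apply to $\G$. The subspaces $K_t^\perp$ are $\phi(\G)$-invariant and depend smoothly on $t$. Let $V$ be one of them, with the action $\phi$. Parallel transport for the connection given by orthogonal projection yields a smooth family of equivariant isometries $J_t\co V\to K_t^\perp$. Set
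\[
G=N\times V,\qquad G(r)=N\times\{|v|\le r\}.
\]
Then $G$ is a simply-connected nilpotent Lie group on which $\G$ acts by affine maps, and this action is standard.

\begin{prop}\label{tube}
For large $t$ there are $\G$-equivariant open embeddings $\Phi_t\co\G B_t(6)\to G$, smooth jointly in $t$ and the point, such that
\[
\Phi_t\big(\G B_t(\tfrac12)\big)\subset\Int G(1)\qquad\text{and}\qquad G(2)\subset\Phi_t\big(\G B_t(3)\big).
\]
\end{prop}
\begin{proof}
Use the coordinates $\xi_t(u,v)=L_t\log u+J_tv$ on $G$. In these coordinates the group law $p*p'$ is polynomial, and by Proposition~\ref{linear}(b) it equals $p+p'+o(1)$ in $C^1$ on bounded sets. By Proposition~\ref{linear}(a),
\begin{equation}\label{model}
\xi_t\g\xi_t^{-1}(p)=(L_t\log u_\g)*\phi(\g)p .
\end{equation}
Proposition~\ref{linear}(c) and Lemma~\ref{chart} now show that if $D_t(\g)$ is bounded, then
\begin{equation}\label{compare}
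\xi_t\g\xi_t^{-1}=\psi_t\g\psi_t^{-1}+o(1)\quad\text{in }C^1\text{ on bounded sets}.
\end{equation}

Fix a smooth function $\chi\co\R^m\to[0,1]$ that equals $1$ for $|p|\le10$ and $0$ for $|p|\ge11$. Let $\chi_t$ be $\chi\circ\psi_t$ on $B_t(12)$ and zero elsewhere. For $y\in\G B_t(8)$ put
\[
w_\g(y)=\frac{\chi_t(\g^{-1}y)}{\sum_{\beta\in\G}\chi_t(\beta^{-1}y)},\qquad q_\g(y)=\g\,\xi_t^{-1}\psi_t(\g^{-1}y).
\]
Define $\Phi_t(y)$ to be the center of mass of the points $q_\g(y)$ with weights $w_\g(y)$, in the sense of Lemma~\ref{mass}. This map is smooth in $(t,y)$. It is equivariant, because $w_{\a\g}(\a y)=w_\g(y)$ and $q_{\a\g}(\a y)=\a q_\g(y)$.

On $B_t(8)$ only elements with $D_t(\g)\le20$ contribute, and each $\beta$ with $D_t(\beta)\le1$ contributes $1$ to the denominator. So~\eqref{packing} gives $\sum_\g|dw_\g|_t\le C$. By~\eqref{compare}, each contributing map $p_\g=\xi_tq_\g\psi_t^{-1}$ is within $o(1)$ of the identity in $C^1$. The point $q=\xi_t\Phi_t\psi_t^{-1}(p)$ is the unique solution of
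\[
\sum_\g w_\g(\psi_t^{-1}p)\,\big((-q)*p_\g(p)\big)=0 .
\]
The left hand side is $p-q+o(1)$ in $C^1$, for $p\in\psi_t(B_t(8))$ and bounded $q$. By the implicit function theorem
\begin{equation}\label{close}
\xi_t\Phi_t\psi_t^{-1}=\mathrm{id}+o(1)\quad\text{in }C^1\text{ on }\psi_t(B_t(8)).
\end{equation}
Hence $\Phi_t$ is a local diffeomorphism, and it is injective on $B_t(7)$.

To prove injectivity on $\G B_t(6)$, suppose that $\Phi_t(y)=\g\Phi_t(y')$ with $y,y'\in B_t(6)$. By~\eqref{model} the vector $L_t\log u_\g$ is bounded, so $D_t(\g)$ is bounded by Proposition~\ref{linear}(c). Then~\eqref{compare} and~\eqref{close} give $d_t(y,\g y')=o(1)$. Thus $\g y'\in B_t(7)$, and so $\g y'=y$.

The first inclusion in the statement follows from~\eqref{close}, since $|v|\le|\xi_t(u,v)|$. For the second, note that $G(2)=\L\cdot(Q\times\{|v|\le2\})$. As $L_t\to0$, the set $\xi_t(Q\times\{|v|\le2\})$ lies in the ball of radius $2+o(1)$, and by~\eqref{close} this ball is contained in $\xi_t\Phi_t(B_t(3))$.
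\end{proof}

\section{Exhaustion by tubes}\label{sec: exhaust}

\begin{proof}[Proof of $(1)\Rightarrow(4)$ in Theorem~\ref{main}]
We construct an equivariant diffeomorphism $H\to G$. The sets $W_t=\Phi_t^{-1}(G(1))$ are compact modulo $\G$ and contain $\G B_t(\frac12)$. So there are $t_j\to\infty$ with $W_{t_j}\subset\G B_{t_{j+1}}(\frac12)$, and the interiors of the $W_{t_j}$ exhaust $H$.

For $s\ge t_j$ we have $\Phi_{t_j}^{-1}(G(2))\subset\G B_{t_j}(3)\subset\G B_s(6)$. Hence $\Phi_s\Phi_{t_j}^{-1}$, $s\in[t_j,t_{j+1}]$, is an isotopy of equivariant embeddings $G(2)\to G$ that starts at the inclusion. Multiply its velocity field by an invariant cutoff function that equals $1$ on the image of $G(1)$ and vanishes near the image of $\partial G(2)$. The resulting field on $G$ is invariant and has compact support modulo $\G$. Its flow gives an equivariant diffeomorphism $f_j$ of $G$ with
\begin{equation}\label{fj}
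f_j\Phi_{t_j}=\Phi_{t_{j+1}}\quad\text{on }W_{t_j}.
\end{equation}

The set $f_j(G(1))$ lies in $\Int G(1)$ and is compact modulo $\G$, so it lies in $G(1-\e)$ for some $\e>0$. For any $r$ there is an equivariant diffeomorphism of $G$, radial in $V$, that is the identity on $G(1-\e)$ and maps $G(r)$ into $G(1)$. Following $f_j$ by such a map preserves~\eqref{fj}. We may therefore arrange inductively that
\[
f_j\cdots f_1(G(j))\subset G(1).
\]
By~\eqref{fj}, the embeddings $(f_{j-1}\cdots f_1)^{-1}\Phi_{t_j}\co W_{t_j}\to G$ extend one another. They define an equivariant open embedding $H\to G$ whose image contains every $G(j)$.
\end{proof}

\section{From horospheres to amenable groups}

\begin{proof}[End of the proof of Theorem~\ref{main}]
For $(4)\Rightarrow(3)$ take $G=N\times V$, and let $K$ be the closure of the group of linear parts. The group $\G$ is discrete in $G\rtimes K$ because it acts properly.

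For $(3)\Rightarrow(2)$ we use~\cite[Theorem 10.1]{BK}, with the correction recorded in the arXiv version. It provides a complete $G\rtimes K$-invariant metric of pinched negative curvature on $G\times\R$, of the form $g_r+dr^2$ with $g_r$ decreasing exponentially in $r$. The $r$-lines are asymptotic geodesics, so the slices $G\times\{r\}$ are horospheres. Finally, $(2)\Rightarrow(1)$ follows by scaling.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{amenable}]
By~\cite{BuSc}, an amenable isometry group of a Hadamard manifold fixes a point at infinity or preserves a flat. Here a flat is a point or a geodesic. In these two cases the exponential map, or the normal exponential map together with parallel transport, gives (a) or (b).

Let $\G$ fix a point $z$ at infinity, with Busemann function $b$. Suppose that some $\g\in\G$ has $b\circ\g=b-a$ with $a>0$. Then $b_a\circ\g$ is a strict contraction of a horosphere, so $\g$ translates a geodesic ending at $z$. For $\a\in\G$ the elements $\g^j\a\g^{-j}$, $j\ge0$, move a point of this geodesic by a bounded amount, so two of them coincide. Thus $\a$ commutes with a power of $\g$ and preserves its axis, and we are in case (b).

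Otherwise $\G$ preserves $b$. Choose a smooth invariant function $\tilde b$ with $|\tilde b-b|<1$ and $|\nabla\tilde b-\nabla b|<\frac12$. The smooth hypersurface $\tilde H=\tilde b^{-1}(0)$ meets each flow line of $\nabla b$ once and transversely, so the action on it is standard by Theorem~\ref{main}. The flow of $\nabla\tilde b/|\nabla\tilde b|^2$ identifies $X$ with $\tilde H\times\R$, which gives (c).

Conversely, the actions (a) and (b) preserve hyperbolic metrics, and (c) is covered by~\cite[Theorem 10.1]{BK}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{iff}]
The implication (i)$\Rightarrow$(ii) follows from Theorem~\ref{sharp}, which is proved in the next section. For the converse apply Corollary~\ref{amenable} to a torsion free group. In case (c) the action on $N$ is free, so $(N\times V)/\G$ is a flat Euclidean bundle over the compact infranilmanifold $N/\G$. In cases (a) and (b) the quotient is $\R^n$ or a vector bundle of rank $\ge3$ over a circle, and these also have the required form.
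\end{proof}

\section{Examples beyond the critical growth}

Here we prove Theorem~\ref{sharp}. The function $k$ is unbounded, so after changing it on a bounded interval we may assume $k\ge12$. It suffices to treat $n=4$. Indeed, the warped product $\R\times_{\cosh}M$ has the same fundamental group as $M$, its projection to $M$ is $1$-Lipschitz, and its curvatures at a point lie between $-1$ and the least curvature of $M$ at the image point.

Let $t\in\R$ and $s\in\R/\Z$, and let $(y,\vartheta)$ be polar coordinates on $\R^2$. Given functions $\ell>0$, $\nu>0$ and $\theta$ of $t$, consider the smooth metric
\begin{equation}\label{metric}
\cosh^2y\,(dt^2+\ell^2ds^2)+\nu^2\big(dy^2+\sinh^2y\,(d\vartheta+\theta\,ds)^2\big),
\end{equation}
which is a variant of the connection metrics of~\cite{And}. The function $t$ is $1$-Lipschitz, and the metric is complete if $\nu$ is bounded below. The next lemma is proved in Appendix~\ref{app: curv}.

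\begin{lem}\label{curv}
Set $\e=\frac1{20}$ and $\a=\theta'/\ell$. Suppose that $\nu\le\frac12$, $|\ell'|\le2\ell$ and $\ell\le\ell''\le6\ell$, and that near each value of $t$ one of the following holds:
\begin{enumerate}
\item[(i)] $\theta$ is constant, and $|\nu'|,|\nu''|\le\e$;
\item[(ii)] $\nu$ is constant, and $\nu^2|\a|,\ \nu^3|\a'|\le\e$.
\end{enumerate}
Then $-3\nu^{-2}\le\sec\le-1$.
\end{lem}

The divergence of the integral lets us change the rotation angle $\theta$ by any amount.

\begin{prop}\label{shell}
For each $\ell_0>0$ there are $t_1\ge1$, $\ell_1>0$ and a complete metric~\eqref{metric} such that
\begin{enumerate}
\item $\nu=\frac12$, $\theta=-\pi$ and $\ell=\ell_0e^{-2t}$ for $t\le0$;
\item $\nu=\frac12$, $\theta=0$ and $\ell=\ell_1e^{-2t}$ for $t\ge t_1$;
\item $-k(t)\le\sec\le-1$ for $t\ge0$.
\end{enumerate}
\end{prop}
\begin{proof}
Fix $L>1$ and a smooth function $\beta\co[0,L]\to[0,1]$ with $|\beta'|,|\beta''|\le\e$ that equals $1$ near the endpoints and vanishes on an open interval $I$. Fix a nonzero smooth function $\zeta\ge0$ with compact support in $I$ and $\zeta,|\zeta'|\le\e$. Let $t_0=JL$, where $J\in\mathbb N$ is chosen below.

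We define $\ell$ by $\ell(0)=\ell_0$ and $\ell'=-\lambda\ell$. The smooth function $\lambda$ equals $2$ for $t\le0$. It decreases on $[0,1]$, with $\lambda'\ge-2$, to the value $1+1/t_0$, and keeps this value until $t_0$. Then it increases, with $\lambda'\le1/t_0$, until it reaches $2$ at some time $t_1$, and it stays there. Thus $\ell''/\ell=\lambda^2-\lambda'\in[1,6]$, and $\ell(t)\ge\ell_0e^{-2-t}$ on $[0,t_0]$.

Put $\nu_j=(3/k(jL))^{1/2}\le\frac12$. For $0\le j<J$, $0\le u\le L$ and a constant $c\in(0,1]$ set
\[
\nu(jL+u)=\nu_j+(\tfrac12-\nu_j)\beta(u),\qquad\a(jL+u)=c\,\nu_j^{-2}\zeta(u).
\]
Outside $[0,t_0]$ let $\nu=\frac12$ and $\a=0$. Define $\theta$ by $\theta(0)=-\pi$ and $\theta'=\a\ell$. Lemma~\ref{curv} applies, and it gives (3) because $3\nu^{-2}\le k(t)$. The total change of $\theta$ is
\[
\int\a\ell\,dt\ \ge\ c\,c_0\sum_{j<J}k(jL)e^{-jL},
\]
where $c_0>0$ is independent of $J$. The series diverges, since $k$ is monotone and $\int ke^{-r}dr=\infty$. So $J$ and then $c$ can be chosen to make the total change equal to $\pi$.
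\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Give the half-space $\{(\sigma,w,u)\in\R\times\mathbb C\times(0,\infty)\}$ the metric $(d\sigma^2+|dw|^2+du^2)/4u^2$ of curvature $-4$. Let $P(p,\theta)$ be its quotient by the screw motion $(\sigma,w,u)\mapsto(\sigma+p,e^{i\theta}w,u)$, and put $\varrho=(|w|^2+u^2)^{1/2}$. For $a>0$ the substitution
\[
\sigma=ps,\qquad w=ae^{2t}e^{i(\vartheta+\theta s)}\tanh y,\qquad u=ae^{2t}/\cosh y
\]
identifies $P(p,\theta)$ with the metric~\eqref{metric} in which $\nu=\frac12$, $\theta$ is constant and $\ell=pe^{-2t}/2a$. Under this identification $\varrho=ae^{2t}$.

We construct Riemannian manifolds with boundary $Z_0\subset Z_1\subset\cdots$ with two properties. First, $\partial Z_j$ has a collar isometric to $\{a'\le\varrho\le a\}\subset P(p,0)$, with $\partial Z_j=\{\varrho=a\}$, for some $p$ and $a'<a$ depending on $j$. Second, $\pi_1(\partial Z_j)\to\pi_1(Z_j)$ is an isomorphism. We start with $Z_0=\{\varrho\le1\}\subset P(1,0)$.

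Suppose that $Z_j$ is given. The generator of $\pi_1P(p/2,-\pi)$ moves the set $\{|w-2a|^2+u^2\le a^2\}$ off itself, and its square is the translation by $p$. So the image of this set in $P(p/2,-\pi)$ is a copy of $\{\varrho\le a\}\subset P(p,0)$, and it lies in $\{\varrho\le3a\}$. Replace this copy by $Z_j$. Then replace $\{\varrho\ge4a\}$ by the {\it shell} $\{0\le t\le t_1+1\}$ of Proposition~\ref{shell}, with $\ell_0=p/16a$. The metrics fit together smoothly, and we call the result $Z_{j+1}$. By van Kampen's theorem neither replacement changes the fundamental group. Hence $Z_{j+1}$ has both properties, and $\pi_1(Z_j)\to\pi_1(Z_{j+1})$ is multiplication by $2$ on $\Z$.

The union $M=\bigcup Z_j$ therefore has fundamental group $\Z[\frac12]$. Each shell has width at least $1$, so a path of finite length stays in some $Z_j$. That manifold is a finite union of closed subsets of complete manifolds, overlapping in collars of positive width. Hence $M$ is complete.

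Take the base point in $Z_0$. A point of a shell with parameter $t$ is at distance at least $t$ from it, and there $-k(t)\le\sec\le-1$. Outside the shells $\sec=-4$. Thus $\kappa\le k$.
\end{proof}

\section{Ends of geometrically finite orbifolds}

Let $\bar X$ be the visual compactification of $X$, and let $\Omega$ be the domain of discontinuity of $\G$. Following~\cite{Bow2}, the group $\G$ is {\it geometrically finite} if $(X\cup\Omega)/\G$ has finitely many ends and each of them is a cusp. This means that the end has a closed neighborhood $E$ which is naturally identified with a neighborhood of the unique end of $(\bar X\setminus\{z\})/\G_z$, where $\G_z$ is a maximal parabolic subgroup fixing $z$. We take these neighborhoods to be disjoint.

\begin{proof}[Proof of Corollary~\ref{gf}]
If the limit set has at most one point, then $\G$ is finite or parabolic, and the assertion follows from the descriptions (a) and (c) in Corollary~\ref{amenable}. Otherwise let $Y\subset X$ be the closed convex hull of the limit set, and let $d_Y$ be the distance to $Y$. The function $d_Y^2$ is $C^1$ and has no critical points off $Y$. The closure of $Y$ in $\bar X$ misses $\Omega$ by~\cite{Bow2}, so $d_Y\to\infty$ at points of $\Omega$.

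Consider a cusp $E$, with Busemann function $b$ increasing towards $z$, and $T=\nabla b$. Along a flow line of $T$ the function $d_Y$ is convex and tends to $0$, so $T(d_Y)<0$ off $Y$. By Theorem~\ref{main}, the flow lines identify $\bar X\setminus\{z\}$ with $N\times V\times[-\infty,\infty)$, with coordinates $(u,v,b)$ that are $C^1$ on $X$. Hence
\[
p=|v|^2+\max(b,0)^2
\]
is a proper function on $(\bar X\setminus\{z\})/\G_z$, and it has no critical points in $X$ where it is positive. Normalize $b$ and choose $c>0$ so that $\{b\ge-1\}$ and $\{p\ge c\}$ lie in $\Int E$. Let $\eta$ be a smooth nonincreasing function equal to $1$ on $(-\infty,-1]$ and to $0$ on $[0,\infty)$. Let $\chi$ be a smooth unbounded function that vanishes on $(-\infty,c]$ and has $\chi'>0$ on $(c,\infty)$. Define
\[
f=\eta(b)\,d_Y^2+\chi(p)\quad\text{on each cusp},\qquad f=d_Y^2\quad\text{elsewhere}.
\]
This is a $C^1$ function on $X/\G$. Its sublevel sets are relatively compact in $(X\cup\Omega)/\G$ and do not accumulate on $\Omega/\G$, so $f$ is proper.

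We check that $df\ne0$ wherever $f>0$. This is clear outside the cusps. If $\eta(b)d_Y^2>0$ at a point of a cusp, then $b<0$ there, so $T(p)=0$ and $T(f)<0$. If $\eta(b)d_Y^2=0$, then this summand is at its minimum, and $df=\chi'(p)\,dp\ne0$.

Approximate $f$ by a smooth proper function $\tilde f$ on the orbifold with no critical points in $\{\tilde f\ge1\}$. The normalized gradient flow identifies this set with $\{\tilde f=1\}\times[1,\infty)$. Hence $X/\G$ is diffeomorphic to the interior of the compact orbifold $\{\tilde f\le2\}$.
\end{proof}

\appendix
\section{Two facts on nilpotent groups}

Both lemmas are well known; see~\cite{Dek} and~\cite{BuKa} respectively.

\begin{lem}\label{hull}
Let $\L$ be a finitely generated torsion free nilpotent group with Malcev completion $N$, and suppose that $\L$ is normal of finite index in $\G$. Then $\L\subset N$ extends to an embedding of $\G$ into a semidirect product $N\rtimes(\G/\L)$.
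\end{lem}
\begin{proof}
Automorphisms of $\L$ extend uniquely to $N$, so $\G$ embeds in an extension of $\G/\L$ by $N$. The second cohomology of a finite group with coefficients in a real representation vanishes. By induction along the lower central series of $N$, the extension splits.
\end{proof}

\begin{lem}\label{mass}
Let $q_i$ be finitely many points of a simply-connected nilpotent Lie group $G$, and let $w_i$ be weights with $\sum w_i=1$. Then there is a unique $q\in G$ with $\sum w_i\log(q^{-1}q_i)=0$. It depends smoothly on the data and is equivariant under affine maps of $G$.
\end{lem}
\begin{proof}
By induction on the nilpotency class, the equation has a unique solution modulo the center, depending smoothly on the data. Replacing a lift $q$ by $q\exp v$, with $v$ central, subtracts $v$ from the sum. This gives existence, uniqueness and smoothness. Equivariance follows from uniqueness.
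\end{proof}

\section{Curvature of the metric~\eqref{metric}}\label{app: curv}

\begin{proof}[Proof of Lemma~\ref{curv}]
By continuity we may assume $y>0$. We use the orthonormal coframe
\[
\eta^1=\cosh y\,dt,\quad\eta^2=\ell\cosh y\,ds,\quad\eta^3=\nu\,dy,\quad\eta^4=\nu\sinh y\,(d\vartheta+\theta\,ds),
\]
and the sign convention in which $R_{ijij}$ is a sectional curvature. Write $R=\bar R+E$, where $\bar R$ is diagonal on bivectors, with
\[
\bar R_{1212}=-\frac{\ell''}{\ell\cosh^2y}-\frac{\tanh^2y}{\nu^2}
\]
and $\bar R_{ijij}=-\nu^{-2}$ for all other pairs $i<j$.

In case (i) the metric is locally a doubly warped product over the surface $\cosh^2y\,dt^2+\nu^2dy^2$, with warping functions $\ell\cosh y$ and $\nu\sinh y$. By the warped product formulas~\cite{BON}, the nonzero components of $E$ are, up to symmetries,
\begin{gather*}
E_{1313}=E_{1414}=-\frac{\nu''}{\nu\cosh^2y},\qquad E_{2323}=E_{2424}=-\frac{\nu'\ell'}{\nu\ell\cosh^2y},\\
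E_{3434}=-\frac{\nu'^2}{\nu^2\cosh^2y},\qquad E_{1232}=E_{1434}=\frac{\nu'\tanh y}{\nu^2\cosh y}.
\end{gather*}
In case (ii) put $f=\nu\a\tanh y/(2\cosh y)$. The connection forms, defined by $d\eta^i=-\omega^i_j\wedge\eta^j$, are
\begin{gather*}
\omega^1_3=\frac{\tanh y}{\nu}\eta^1,\qquad\omega^2_3=\frac{\tanh y}{\nu}\eta^2,\qquad\omega^4_3=\frac{\coth y}{\nu}\eta^4,\\
\omega^2_1=\frac{\ell'}{\ell\cosh y}\eta^2+f\eta^4,\qquad\omega^4_1=f\eta^2,\qquad\omega^4_2=-f\eta^1 .
\end{gather*}
The second structure equation shows that the nonzero components of $E$ are
\begin{gather*}
E_{1212}=-3f^2,\qquad E_{1414}=E_{2424}=f^2,\qquad|E_{1214}|=\frac{\nu|\a'|\tanh y}{2\cosh^2y},\\
|E_{1234}|=2|E_{1324}|=2|E_{1423}|=\frac{|\a|}{\cosh^3y}.
\end{gather*}

In both cases every component of $E$ is at most $\e\nu^{-2}$ in absolute value. Except for $E_{1234}$, this bound improves by a factor $\tanh y$ for each occurrence of the pair $12$.

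Let $(\sigma_{ij})_{i<j}$ be the Pl\"ucker coordinates of a plane, with $\sum\sigma_{ij}^2=1$, and set
\[
q=\nu^{-2}\big(\sigma_{12}^2\tanh^2y+1-\sigma_{12}^2\big).
\]
The Pl\"ucker relation gives $2|\sigma_{12}\sigma_{34}|\le1-\sigma_{12}^2$, so $E_{1234}$ contributes at most $\e q$ to the sectional curvature. By the Cauchy--Schwarz inequality the other components of $E$ contribute at most $6\e q$. Hence
\[
\Big|\sec+\frac{\ell''\sigma_{12}^2}{\ell\cosh^2y}+q\Big|\le7\e q\le\frac q2 .
\]
Since $\ell''\ge\ell$ and $\nu^{-2}\ge4$, we get
\[
\sec\le-\frac{\sigma_{12}^2}{\cosh^2y}-\sigma_{12}^2\tanh^2y-(1-\sigma_{12}^2)=-1 .
\]
Since $\ell''\le6\ell$ and $q\le\nu^{-2}$, we get $\sec\ge-6-\frac32\nu^{-2}\ge-3\nu^{-2}$.
\end{proof}

\end{document}
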